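# Virtual Compton scattering: from exact cross sections to a complete experiment

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much of the virtual Compton amplitude of the nucleon can be recovered from photon leptoproduction, keeping all twelve complex Compton Form Factors (CFFs) and making no expansion in the photon virtuality. We first give the leptoproduction amplitude in a closed form that covers beam, target, recoil and photon polarization. With a polarized target, the Bethe–Heitler interference contains exactly 20 of the 24 real CFF components. Recoil polarimetry raises this number to 23 and no further. The full cross section is nevertheless complete. Polarized beam–target data for one lepton charge at two beam energies yield all 24 components through explicit linear equations, apart from exceptional amplitudes whose ambiguities we classify. Outside a set of amplitudes of measure zero, one beam energy already suffices. Neither positrons nor recoil polarimetry are required.

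## 1 Introduction

The amplitude of virtual Compton scattering (VCS), $\gamma^*(q_1)N(p_1)\to\gamma(q_2)N(p_2)$, contains the generalized polarizabilities of the nucleon at low energy and its generalized parton distributions at large virtuality. It is measured in the reaction $\ell(k)N(p_1)\to\ell(k')N(p_2)\gamma(q_2)$, whose cross section is [1]

$$
d\sigma=\frac{\alpha_{\rm em}^3x_By^2}{16\pi^2Q^4\sqrt{1+\epsilon^2}}\left|\frac{\mathcal T}{e^3}\right|^2dx_B\,dQ^2\,d|t|\,d\phi\,d\varphi .\tag{1}
$$

Here $Q^2=-q_1^2$, $x_B=Q^2/(2p_1\cdot q_1)$, $y=p_1\cdot q_1/p_1\cdot k$, $\epsilon=2x_BM/Q$, and $t=\Delta^2$ with $\Delta=p_2-p_1$. As in Ref. [1], $\phi$ is the azimuth of the recoil nucleon and $\varphi$ orients the transverse target spin. For a lepton of charge $e_\ell=\pm1$, the Bethe–Heitler (BH) and VCS terms add up to

$$
\frac{\mathcal T}{e^3}=\frac1t\,\bar u(k')\left[\not\varepsilon^*\frac{\not k'+\not q_2}{2k'\cdot q_2}\not J-\not J\frac{\not k-\not q_2}{2k\cdot q_2}\not\varepsilon^*\right]u(k)+\frac{e_\ell}{Q^2}\,\varepsilon^{*\mu}T_{\mu\nu}\,\bar u(k')\gamma^\nu u(k),\tag{2}
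$$

where $J$ is the electromagnetic current of the nucleon and $T_{\mu\nu}$ is the Compton tensor.

Building on the harmonic analysis of Refs. [2, 3], Belitsky, Müller and Ji [1] expressed Eq. (1) exactly in terms of twelve complex helicity CFFs for polarized beam and target. They left the recoil nucleon unpolarized. Recoil polarization was later studied for an unpolarized target with the four twist-two CFFs [4].

Less is known about the inverse problem. The eight real twist-two quantities can be separated by asymmetries and harmonics [5, 6, 7], and the local rank of that problem has been examined numerically [8]. A recent global fit includes six of the twelve CFFs [9]. It has also been unclear how far a change of beam energy can replace a change of beam charge [10]. The separation carried out with an unpolarized target relied on assumptions about subleading amplitudes [11, 12]. We know of no result for the full VCS amplitude comparable to the complete-experiment theorems of meson production [13].

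Our goal is to extend the cross section of Ref. [1] to polarized final states and then to invert it. We work at lowest order in $\alpha_{\rm em}$ with massless leptons. The Sachs form factors $G_E$ and $G_M$ are assumed known and not both zero. We fix $(x_B,Q^2,t)$ in the interior of phase space, with $t\neq-Q^2$, and take $y$ in the interior of its range. No twist or low-energy expansion is used.

Section 2 gives the amplitude for all polarizations. In Sect. 3 we find the exact null space of the interference term. In Sect. 4 we reconstruct the CFFs from two beam energies and prove generic uniqueness for one. We then conclude. Three appendices contain the kinematics, the spinor algebra and a rank computation.

## 2 Cross section in terms of spin matrices

Helicity and spinor methods have been applied to this reaction before [14, 15, 16]. We use them in a frame with collinear photons, like that of Ref. [17]. There the lepton kinematics reduces to one complex variable, and the numerators of both amplitudes are quadratic polynomials in it.

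Define

$$
\kappa=\frac{\sqrt{-t}}Q,\qquad s=\operatorname{sgn}(1-\kappa^2),\qquad\tau=\frac{-t}{4M^2},\qquad\xi=\frac{x_B}{2-x_B-x_B\kappa^2},
$$

and the three positive rapidities

$$
\sinh\eta=\frac{\widetilde K}{x_BM\sqrt{1+\tau}\,|1-\kappa^2|},\qquad\sinh\alpha=\frac{2\widetilde K}{Q\sqrt{1+\epsilon^2}\,|1-\kappa^2|},\qquad\cosh Y=\frac{2-y}{y\sqrt{1+\epsilon^2}} .\tag{3}
$$

The factor $\widetilde K$ is that of Ref. [1], $\widetilde K^2=-t(1-x_B)(1-x_B\kappa^2)-x_B^2M^2(1-\kappa^2)^2$.

### 2.1 Hadronic helicity amplitudes

In the target rest frame, take spin axis 3 along $\boldsymbol p_2$ and axis 2 along $\boldsymbol q_1\times\boldsymbol p_2$, for both nucleons. The helicity amplitudes of Ref. [1] are

$$
\mathcal T_{ab}=(-1)^{a-1}\varepsilon_2^{\mu*}(b)T_{\mu\nu}\varepsilon_1^\nu(a)=\mathcal V(\mathcal F_{ab})-b\,\mathcal A(\mathcal F_{ab}),\qquad\mathcal F_{-a,-b}=\mathcal F_{ab},
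$$

with $a\in\{0,\pm1\}$, $b=\pm1$ and $\mathcal F\in\{\mathcal H,\mathcal E,\widetilde{\mathcal H},\widetilde{\mathcal E}\}$. As shown in Appendix A, the two Dirac bilinears are the spin matrices

$$
\mathcal V=\frac{\mathcal H-\tau\mathcal E+i\sqrt\tau\tanh\eta\,(\mathcal H+\mathcal E)\,\sigma_2}{\sqrt{1+\tau}},\qquad\mathcal A=\tanh\eta\;\widetilde{\mathcal H}\,\sigma_1-\frac{\xi}{\sqrt\tau}(\widetilde{\mathcal H}-\tau\widetilde{\mathcal E})\,\sigma_3 .\tag{4}
$$

The twelve CFFs are therefore equivalent to three arbitrary complex $2\times2$ matrices $\mathcal T_{a+}$.

### 2.2 Leptoproduction amplitude

Combine $y$ and $\phi$ into a point of the unit disc,

$$
w=\frac{w_0+re^{i\phi}}{1+w_0re^{i\phi}},\qquad w_0=\tanh\frac\alpha2,\qquad r=\tanh\frac Y2 .\tag{5}
$$

Put $u_\beta(x)=\cosh\frac\beta2-x\sinh\frac\beta2$ and $v_\beta(x)=x\cosh\frac\beta2-\sinh\frac\beta2$. The elastic form factors enter through the real matrix polynomial

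$$
j(x)=j_0+j_1x+j_2x^2=\begin{pmatrix}G_E\,u_\eta v_\eta&-\sqrt\tau\,G_M\,u_\eta^2\\ \sqrt\tau\,G_M\,v_\eta^2&G_E\,u_\eta v_\eta\end{pmatrix},\tag{6}
$$

for which $\det j_0=\det j_2=\frac14(G_E^2+\tau G_M^2)\sinh^2\eta\neq0$. With $\mathcal N=4\sqrt2M/[(1-\kappa^2)t]$, define

$$
N_+(w)=\kappa^2j(w/\kappa),\qquad N_-(w)=j(\kappa w),\tag{7}
$$

$$
V_b(w)=\frac{s}{Q\mathcal N}\Big[\sqrt2\,u_\alpha^2(w)\,\mathcal T_{-,sb}+2u_\alpha(w)v_\alpha(w)\,\mathcal T_{0,sb}+\sqrt2\,v_\alpha^2(w)\,\mathcal T_{+,sb}\Big].\tag{8}
$$

Appendices A and B show that, for positive beam helicity, the amplitudes for the two circular photon polarizations are $e^3\mathcal N\mathcal M_\pm$, where

$$
\boxed{\;\mathcal M_+=\frac{N_+(w)}{\bar w}+\frac{e_\ell\,V_+(w)}{1-|w|^2},\qquad\mathcal M_-=\frac{N_-(w)}{w}+\frac{e_\ell\,V_-(w)}{1-|w|^2}\;}\tag{9}
$$

Other photon polarizations are linear combinations of these. Write $\hat X=\sigma_2X\sigma_2$. Reflection in the hadronic plane gives the amplitudes for negative beam helicity as $\hat{\mathcal M}_{-b}(-\phi)$, up to a common phase.

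For target polarization $\boldsymbol S$ and recoil spin detected along $\boldsymbol S'$,

$$
|\mathcal T|^2=e^6\mathcal N^2\sum_{b=\pm}\operatorname{tr}\big(\varrho'\mathcal M_b\,\varrho\,\mathcal M_b^\dagger\big),\qquad\varrho=\frac{1+\boldsymbol S\cdot\boldsymbol\sigma}2,\quad\varrho'=\frac{1+\boldsymbol S'\cdot\boldsymbol\sigma}2 .\tag{10}
$$

The case treated in Ref. [1] is the sum over recoil spins, $\varrho'=1$.

Two comparisons with Ref. [1] check the conventions. First, $\frac12\operatorname{tr}(\mathcal V^\dagger\mathcal V+\mathcal A^\dagger\mathcal A)$ equals its exact combination $\mathcal C^{\rm VCS}_{\rm unp}$. Second, for $s=1$ and $\mathcal H+\mathcal E=\widetilde{\mathcal H}=0$, the $\cos3\phi$ term of the unpolarized interference in Eq. (10) gives

$$
C_{\mp+}(3)=-\frac{4\widetilde K\,(1-y-\epsilon^2y^2/4)^{3/2}}{QR^5}\,(R\pm1)\Big[R\pm1+(R\mp1\pm2x_B)\frac t{Q^2}\Big],
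$$

with $R=\sqrt{1+\epsilon^2}$. This agrees with the exact coefficients listed there.

### 2.3 Squared amplitude

Since $xu_\beta(1/x)=v_\beta(x)$, Eqs. (4) and (6)–(8) imply

$$
N_\mp(w)=w^2\hat N_\pm(1/w),\qquad V_\mp(w)=w^2\hat V_\pm(1/w).\tag{11}
$$

Thus a set of CFFs is the same thing as an arbitrary quadratic matrix polynomial $V_-$.

By a *data set at $y$* we mean the absolute cross section as a function of $\phi$, for one lepton charge, a longitudinally polarized beam and all target polarizations. Final polarizations are unobserved. Such a data set is equivalent to the values, on the circle (5), of the Hermitian matrix

$$
\Sigma\equiv|w|^2(1-|w|^2)^2\sum_b\mathcal M_b^\dagger\mathcal M_b=(1-w\bar w)^2W^{\rm BH}+e_\ell(1-w\bar w)P+w\bar w\,W,\tag{12}
$$

where

$$
W^{\rm BH}=\sum_bN_b^\dagger N_b,\qquad P=\bar wN_+^\dagger V_++wN_-^\dagger V_-+\text{h.c.},\qquad W=\sum_bV_b^\dagger V_b .\tag{13}
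$$

We treat these as polynomials in independent variables $w$ and $\bar w$. The degree in each variable is $n=2$ for $W^{\rm BH}$ and $W$, and $n=3$ for the interference $P$. The monomials $1$ and $w^3\bar w^3$ are absent from $P$. By Eq. (11), all three obey

$$
X(w,\bar w)=(w\bar w)^n\,\hat X(1/w,1/\bar w).\tag{14}
$$

The circle (5) is the real locus of $c_+=0$, where

$$
c_\pm=\cosh\alpha\,(1+w\bar w)-\sinh\alpha\,(w+\bar w)\mp\cosh Y\,(1-w\bar w).
$$

The $2\times2$ coefficient matrices of $c_\pm$ have determinant $-\sinh^2Y\neq0$, so both polynomials are irreducible. They are not proportional, and the reflection in Eq. (14) exchanges them. Consequently, *a polynomial that obeys Eq. (14) and vanishes on the circle is divisible by $\Gamma_y=c_+c_-$.* For a Hermitian polynomial with $n=2$, this leaves only

$$
X=\Gamma_y\,(\lambda_0+\lambda_2\sigma_2),\qquad\lambda_0,\lambda_2\in\mathbb R .\tag{15}
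$$

## 3 Null space of the interference term

### 3.1 A spinless example

Suppose first that $N_\pm$ and $V_\pm$ are numbers, as for a spinless target. Take $V_\pm=icN_\mp$ with real $c$, which respects Eq. (11). Then

$$
\bar wN_+^*V_++wN_-^*V_-=ic\,(\bar wN_+^*N_-+\text{c.c.})
$$

is imaginary, so $P=0$ for all $y$ and $\phi$. Exchanging the photon helicities of the BH numerators has produced a Compton amplitude that does not interfere at all. We now find every such amplitude for the nucleon.

### 3.2 Polarized target

Any quadratic matrix polynomial $x_0+x_1w+x_2w^2$ has a unique expansion $AN_-+BN_++Cw$ with constant matrices. Comparing coefficients gives

$$
A=\frac{x_0j_0^{-1}-\kappa^2x_2j_2^{-1}}{1-\kappa^4},\qquad B=\frac{x_2j_2^{-1}-\kappa^2x_0j_0^{-1}}{1-\kappa^4},\qquad C=x_1-\kappa(A+B)j_1 .\tag{16}
$$

We may therefore parametrize the CFFs by

$$
V_-=AN_-+BN_++Cw,\qquad V_+=\hat BN_-+\hat AN_++\hat Cw,\qquad B=(D+iH)\sigma_2,\tag{17}
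$$

with $D$ and $H$ Hermitian. The matrices $A,C,D,H$ carry $8+8+4+4$ real parameters.

The terms of $P$ that contain $B$ are

$$
wN_-^\dagger(B+\hat B^\dagger)N_++\text{h.c.}=2wN_-^\dagger D\sigma_2N_++\text{h.c.},
$$

so $H$ drops out. On the other hand, $P(w,0)=wG(w)$, where

$$
G(w)=j_0^\dagger V_-(w)+V_+(0)^\dagger N_+(w)=j_0^\dagger\Big[AN_-+(2D\sigma_2+\kappa^2\hat A^\dagger)N_++Cw\Big].\tag{18}
$$

Applying Eq. (16) to $(j_0^\dagger)^{-1}G$ returns $A$ and $C$, and then $D$. We have shown:

- **The interference term, for all beam energies and all beam and target polarizations, determines exactly the 20 real numbers $A,C,D$.** It is fixed by the quadratic polynomial $G$. Its null space $\mathcal K_0$ consists of the amplitudes $V_-=iH\sigma_2N_+$ with $H=H^\dagger$.

At fixed $y$, Ref. [1] lists 24 interference harmonics, as many as there are unknowns. We now see that this square system is singular at every kinematical point considered here. Appendix C proves that, for $G_EG_M\neq0$, its rank is exactly 20 for all but at most five values of $y$.

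The matrix $iH\sigma_2$ is real for $H=1,\sigma_1,\sigma_3$ and imaginary for $H=\sigma_2$. Since Eqs. (4) and (6)–(8) have real coefficients, three combinations of real parts of CFFs are invisible, together with one combination of imaginary parts.

For $Q\to\infty$, the matrices $Aj_0$ and $Bj_2$ become proportional to the helicity-conserving and double-flip amplitudes. At leading power the third harmonics are known to contain only four of the eight real double-flip quantities [1, 3]. The result above shows that kinematical power corrections never restore the four missing ones.

### 3.3 Recoil polarization

With an unpolarized target and a recoil polarimeter, one measures $\sum_b\mathcal M_b\mathcal M_b^\dagger$. Transposition reduces this to the previous problem, because it preserves Eq. (11) and the invertibility of $j_0$ and $j_2$. The null space is now $V_-=N_+\Omega'$ with $\Omega'\sigma_2$ anti-Hermitian.

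An amplitude invisible in both experiments satisfies $\Omega j_k=j_k\Omega'$ for $k=0,1,2$, where $\Omega=iH\sigma_2$. Then $\Omega'$ commutes with $j_0^{-1}j_1$ and $j_0^{-1}j_2$. For $G_EG_M\neq0$ these two matrices do not commute with each other (Appendix C), so $\Omega'$ is a multiple of the identity. This leaves only $V_\pm=icN_\mp$ with real $c$.

For this amplitude and any Hermitian $\varrho'$, the matrix $\bar wN_+^\dagger\varrho'V_++wN_-^\dagger\varrho'V_-$ is anti-Hermitian, as in Sect. 3.1. It therefore also cancels from the interference in all target–recoil correlations.

- **For $G_EG_M\neq0$, the interference term with arbitrary beam, target and recoil polarization, summed over photon helicities, determines exactly 23 real numbers.**

## 4 Reconstruction of the Compton form factors

### 4.1 Separation at the Bethe–Heitler poles

Put $z=e^{i\phi}$. On the circle,

$$
w=\frac{w_0+rz}{1+w_0rz},\qquad\bar w=\frac{w_0z+r}{z+w_0r}.
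$$

By Eq. (12), $|1+w_0re^{i\phi}|^8\,\Sigma$ is a trigonometric polynomial of degree at most four. Finitely many measured Fourier coefficients thus give $\Sigma$ exactly at complex $z$.

One BH propagator has a pole at $z=-r/w_0$, where $(w,\bar w)=(w_-,0)$. The other has a pole at $z=-w_0r$, where $(w,\bar w)=(1/w_+,\infty)$. Here

$$
w_\pm=\frac{\cosh\alpha\pm\cosh Y}{\sinh\alpha}.
$$

The squared VCS term drops out at both points, and Eqs. (12) and (14) give

$$
\begin{aligned}
\Sigma\big|_{z=-r/w_0}&=W^{\rm BH}(w_-,0)+e_\ell\,w_-G(w_-),\\
\lim_{z\to-w_0r}(w\bar w)^{-4}\,\hat\Sigma&=W^{\rm BH}(w_+,0)-e_\ell\,w_+G(w_+).
\end{aligned}\tag{19}
$$

Each data set therefore supplies two values of the cubic polynomial $wG(w)$.

### 4.2 Two beam energies

For $y_1\neq y_2$, the four points $w_\pm(y_1)$, $w_\pm(y_2)$ are distinct. Lagrange interpolation gives $wG(w)$, and Eq. (18) gives $A$, $C$, $D$ and hence $P$.

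Subtraction in Eq. (12) then gives $W$ on both circles. This fixes $W$ as a polynomial, since the difference of two candidates would have the form (15) for both $y_1$ and $y_2$, and $\Gamma_{y_1}$ and $\Gamma_{y_2}$ are not proportional.

It remains to find $H$. With $(X_1,X_2,X_3)=(N_-,N_+,w)$, Eq. (16) yields a unique expansion $W=\sum_{ij}X_i^\dagger W_{ij}X_j$ with $W_{ji}=W_{ij}^\dagger$. From Eq. (17),

$$
W_{12}=A^\dagger B+\hat B^\dagger\hat A,\qquad W_{23}=B^\dagger C+\hat A^\dagger\hat C,\qquad W_{22}=B^\dagger B+\hat A^\dagger\hat A .\tag{20}
$$

The other blocks are $W_{11}=\hat W_{22}$, $W_{13}=\hat W_{23}$ and $W_{33}=C^\dagger C+\hat C^\dagger\hat C$. They contain no further information on $H$.

The first two relations in Eq. (20) are linear equations for $H$, with known right-hand sides:

$$
HC=i\,(\sigma_2W_{23}-DC-A^\dagger C\sigma_2),\tag{21}
$$

$$
A^\dagger H-HA=-i\,(W_{12}\sigma_2-A^\dagger D-DA)\equiv U .\tag{22}
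$$

If $\det C\neq0$, Eq. (21) gives $H$. If $A$ and $A^\dagger$ have no common eigenvalue, Eq. (22) and the Cayley–Hamilton theorem give

$$
H=\big[(A^\dagger)^2-(\operatorname{tr}A)A^\dagger+\det A\big]^{-1}\big[A^\dagger U+UA-(\operatorname{tr}A)\,U\big].\tag{23}
$$

Finally, the third relation in Eq. (20) fixes $H^2+i[D,H]$. This exhausts the data and proves the following.

- **Two data sets, at any two distinct beam energies and for one lepton charge, determine $P$ and $W$ separately.** They fix the beam–target cross section at every other energy and for the opposite charge.
- **They determine all twelve complex CFFs whenever $\det C\neq0$, or $A$ and $A^\dagger$ have no common eigenvalue.** Both conditions can be tested on the data.
- Two sets of CFFs give the same data if and only if they share $A,C,D$ and their matrices $H$ and $H+h$ satisfy

$$
hC=0,\qquad A^\dagger h=hA,\qquad h^2+\{H,h\}+i[D,h]=0 .\tag{24}
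$$

Exceptions do occur. For example, when $A=C=D=0$, the choices $H$ and $-H$ cannot be distinguished. At large $Q$ the eigenvalue condition involves only the helicity-conserving amplitudes, so uniqueness does not rely on twist-three contributions.

### 4.3 One beam energy

Now take a single data set with $Y\neq\alpha$. This excludes the one value of $y$ at which the photon can become collinear with a lepton, and it ensures $w_\pm\neq0$. We use a dimension count of the kind familiar from phase retrieval [18]. All dimensions of parameter sets below are real.

Suppose that $V$ and $V+\delta$ give the same data, with $\delta\neq0$. By Eq. (19), the polynomial $G$ belonging to $\delta$ is $(w-w_+)(w-w_-)G_2$. Hermiticity of $P$ and Eq. (14) give $\hat G_2^\dagger=G_2$, which leaves four parameters. Hence $\delta$ lies in a fixed linear space $\mathcal K\supset\mathcal K_0$ with $\dim\mathcal K\le8$.

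For given $\delta$, equality of the data is an inhomogeneous linear equation for $V$. Its solution set is empty or has codimension $\rho(\delta)$, the rank of the real-linear map

$$
V\longmapsto\sum_b\big(V_b^\dagger\delta_b+\delta_b^\dagger V_b\big)\Big|_{\rm circle}.\tag{25}
$$

*Rank of the map.* Collect the coefficients of $(V_+,V_-)$ into a $4\times6$ matrix $\mathbf V$. The coefficient matrix of $W$ is then $\mathbf V^\dagger\mathbf V$. Equation (11) says that $\mathbf V\,\Pi=\Pi'\,\mathbf V$, where

$$
\Pi(z_0,z_1,z_2)=(\sigma_2z_2,\sigma_2z_1,\sigma_2z_0),\qquad\Pi'(z_+,z_-)=(\sigma_2z_-,\sigma_2z_+)
$$

and each $z$ is a two-spinor. Both maps are traceless Hermitian involutions. In their eigenbases, $\mathbf V$ is a direct sum of two arbitrary complex $2\times3$ blocks.

Consider a block of $\delta$ of rank $k$. As the corresponding block of $V$ varies, $V^\dagger\delta+\delta^\dagger V$ runs over all Hermitian forms on $\mathbb C^3$ whose restriction to the kernel of that block vanishes. These form a space of dimension $9-(3-k)^2$, which is $0,5,8$ for $k=0,1,2$. By Eq. (15), restriction to the circle lowers the sum over both blocks by at most two.

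Nothing is lost if one block of $\delta$ vanishes, because a nonzero polynomial of the form (15) is nonzero in both blocks. To see this, note that the $3\times3$ coefficient matrix of $\Gamma_y$ has expectation value $2(\cosh2\alpha+\cosh^2Y)$ on $(0,1,0)$ and $-2\sinh^2Y$ on $(1,0,-1)$. Tensor these two vectors with an eigenspinor of $\sigma_2$ on which $\lambda_0+\lambda_2\sigma_2$ is nonzero. The resulting vectors lie in opposite eigenspaces of $\Pi$.

*Possible differences.* An element of $\mathcal K_0$ has coefficient matrix $\operatorname{diag}(\hat\Omega,\Omega)\,\mathbf N$, where $\Omega=iH\sigma_2$ and $\mathbf N$ is the coefficient matrix of $(N_-,N_+)$. The matrix $\mathbf N$ intertwines $\Pi$ and $\Pi'$, and it has rank four by Eq. (16). The first factor acts as $\Omega$ on each eigenspace of $\Pi'$. Both blocks therefore have the rank of $H$.

This has two consequences. A subspace of $\mathcal K$ on which one block vanishes meets $\mathcal K_0$ only in zero, so it has dimension at most four. The elements with block ranks $(1,1)$ lie in a proper algebraic subset of $\mathcal K$, since $H=1$ gives ranks $(2,2)$. We obtain:

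| Block ranks of $\delta$ | Dimension of the set of $\delta$ | $\rho(\delta)$ | Dimension of the set of pairs $(\delta,V)$ |
|---|---|---|---|
| one block zero | $\le4$ | $\ge5$ | $\le23$ |
| $(1,1)$ | $\le7$ | $\ge8$ | $\le23$ |
| $(2,1),(1,2),(2,2)$ | $\le8$ | $\ge11$ | $\le21$ |

All these sets are semialgebraic, and projection onto $V$ cannot increase their dimension. Therefore:

- **One data set, for one lepton charge and any one beam energy with $Y\neq\alpha$, determines all twelve complex CFFs uniquely, except on a semialgebraic subset of $\mathbb R^{24}$ of dimension at most 23.**

This uniqueness is global: outside the exceptional set there is no second solution, near or far. By the transposition argument of Sect. 3.3, all the results of Sects. 4.1–4.3 so far also hold for an unpolarized target with all three recoil components measured.

The transverse target polarizations cannot both be omitted. If the target is unpolarized or polarized along $\boldsymbol q_1$, one measures $\operatorname{tr}X$ and $\operatorname{tr}(X\sigma_L)$ for $X=P,W$. Here $\sigma_L$ is a fixed combination of $\sigma_1$ and $\sigma_3$. These two traces are even and odd under the reflection (14). Together they carry at most $16-2=14$ real numbers for $P$ and $9$ for $W$. Even with both charges and all energies, this gives at most 23 numbers for 24 unknowns.

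## 5 Conclusions

Equations (9) and (10) extend the exact cross section of Ref. [1] to polarized final states, and their polynomial form makes the inverse problem solvable. The interference term misses four real CFF combinations with a polarized target, and one even with full nucleon polarimetry. The squared VCS term supplies the missing information. Two electron energies give the whole Compton amplitude in closed form under either of two explicit conditions, and Eq. (24) lists every ambiguity. One energy determines the amplitude generically. These statements apply to the deeply virtual and quasi-real regimes alike.

The results concern exact data at lowest order in QED, and we make no claim about statistical precision. At large $Q$, Eq. (19) gives a large weight to the small higher harmonics. Positron beams and recoil measurements may therefore remain valuable for reducing errors, although uniqueness does not require them.

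## Appendix A. Kinematics in the collinear frame

Choose an orthonormal frame $e_0,\dots,e_3$ in which

$$
q_1=Q(0,0,0,1),\qquad q_2=\tfrac Q2(1-\kappa^2)(s,0,0,1),
$$

and $p=p_1+p_2$ has its transverse part along $+e_1$. The unit vector $n=(1+\kappa^2,0,0,-s(1-\kappa^2))/2\kappa$ is orthogonal to $\Delta$. The axes of the nucleon Breit frame are

$$
n_0=\frac p{2M\sqrt{1+\tau}}=\cosh\eta\;n+\sinh\eta\;e_1,\quad n_1=\sinh\eta\;n+\cosh\eta\;e_1,\quad n_2=e_2,\quad n_3=\frac\Delta{\sqrt{-t}} .
$$

The relation $p\cdot q_2=Q^2/2\xi$ gives $\cosh\eta=\sqrt\tau/(\xi\sqrt{1+\tau}\,|1-\kappa^2|)$, which is equivalent to the first formula in Eq. (3). The Breit frame is reached from the target rest frame by a boost along $\boldsymbol p_2$, so its spin axes are those of Sect. 2.1.

The standard Breit-frame bilinears are

$$
\begin{aligned}
J&=2M\big[G_E\,n_0+i\sqrt\tau\,G_M(\sigma_2n_1-\sigma_1n_2)\big],\\
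\bar u_2\gamma\gamma_5u_1&=2M\big[\sqrt{1+\tau}\,(\sigma_1n_1+\sigma_2n_2)+\sigma_3n_3\big],\qquad\bar u_2\gamma_5u_1=-2M\sqrt\tau\,\sigma_3 .
\end{aligned}\tag{A.1}
$$

With $m=(q_1+q_2)/(2p\cdot q_1)$, Ref. [1] defines $\mathcal V$ as $m\cdot J$ with $G_E\to\mathcal H-\tau\mathcal E$ and $G_M\to\mathcal H+\mathcal E$. It defines $\mathcal A=\bar u_2(\not m\gamma_5\widetilde{\mathcal H}+\gamma_5\,m\cdot\Delta\,\widetilde{\mathcal E}/2M)u_1$. Equation (4) follows from

$$
2M\,m\cdot(n_0,n_1,n_2,n_3)=\Big(\frac1{\sqrt{1+\tau}},\ \frac{\tanh\eta}{\sqrt{1+\tau}},\ 0,\ -\frac\xi{\sqrt\tau}\Big).
$$

The projection of $p_1$ orthogonal to $q_1$ is $(M\sqrt{1+\epsilon^2}/\epsilon)f_0$, with $f_0=\cosh\alpha\,e_0+\sinh\alpha\,e_1$. Its $e_1$ component is $M\sqrt{1+\tau}\sinh\eta$, which gives $\alpha$ in Eq. (3). In the target rest frame, $f_1=\sinh\alpha\,e_0+\cosh\alpha\,e_1$ points along the transverse recoil momentum.

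Massless lepton momenta with $k-k'=q_1$ are parametrized by

$$
k+k'=\frac Q{1-|w|^2}\big(1+|w|^2,\ 2\operatorname{Re}w,\ 2\operatorname{Im}w,\ 0\big),\qquad|w|<1 .
$$

In the basis $(f_0,f_1,e_2,e_3)$ the same formula holds with $w$ replaced by $v_\alpha(w)/u_\alpha(w)$. Since $(k+k')\cdot f_0=Q\cosh Y$, and the azimuth in this basis is $\phi$, this ratio equals $re^{i\phi}$. That is Eq. (5).

Put $e_\pm=(e_1\pm ie_2)/\sqrt2$. The polarization vectors of Ref. [1], whose $z$ axis is opposite to $\boldsymbol q_1$, become

$$
\varepsilon_1(0)=-f_0,\qquad\varepsilon_1(\pm)=\frac{f_1\mp ie_2}{\sqrt2},\qquad\varepsilon_2^*(b)=s\,e_{sb}\pmod{q_2}.\tag{A.2}
$$

## Appendix B. Leptonic amplitudes

For a four-vector $a$, write $\mathsf a=a^0+\boldsymbol a\cdot\boldsymbol\sigma$ and $\bar{\mathsf a}=a^0-\boldsymbol a\cdot\boldsymbol\sigma$. These matrices act on the lepton spin. The right-handed spinors with $\chi\chi^\dagger=\mathsf k$ and $\chi'\chi'^\dagger=\mathsf k'$ are

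$$
\chi=\nu\begin{pmatrix}1\\w\end{pmatrix},\qquad\chi'=\nu\begin{pmatrix}\bar w\\1\end{pmatrix},\qquad\nu^2=\frac Q{1-|w|^2}.
$$

The lepton current is $\nu^2\ell$, where

$$
\ell=\big(2w,\,1+w^2,\,i(1-w^2),\,0\big)=\sqrt2\,u_\alpha^2\,\varepsilon_1(-)-2u_\alpha v_\alpha\,\varepsilon_1(0)+\sqrt2\,v_\alpha^2\,\varepsilon_1(+).
$$

With $\varepsilon^*=e_b$ and Eq. (A.2), this gives the VCS terms of Eq. (9).

The lepton line in the BH term of Eq. (2) is

$$
\mathcal B_b=\chi'^\dagger\left[\frac{\bar{\mathsf e}_b(\chi'\chi'^\dagger+\mathsf q_2)\bar{\mathsf J}}{2k'\cdot q_2}-\frac{\bar{\mathsf J}(\chi\chi^\dagger-\mathsf q_2)\bar{\mathsf e}_b}{2k\cdot q_2}\right]\chi .
$$

In terms of matrix units $E_{ij}$, we have $\bar{\mathsf e}_+=-\sqrt2E_{12}$ and $\bar{\mathsf e}_-=-\sqrt2E_{21}$. Put $J_n=J\cdot n$ and $J_{R,L}=J^1\pm iJ^2$. Current conservation gives

$$
\bar{\mathsf J}=\begin{pmatrix}\kappa^{-s}J_n&-J_L\\-J_R&\kappa^sJ_n\end{pmatrix},\qquad\ell\cdot J=(\kappa+\kappa^{-1})wJ_n-J_R-w^2J_L .
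$$

For $s=1$,

$$
\mathsf q_2=Q|1-\kappa^2|E_{11},\qquad(2k\cdot q_2,\ 2k'\cdot q_2)=Q|1-\kappa^2|\,\nu^2\,(|w|^2,\ 1).
$$

For $s=-1$, replace $E_{11}$ by $E_{22}$ and exchange the two scalar products. In both cases, multiplying out gives

$$
\begin{aligned}
\mathcal B_+&=\frac{\sqrt2}{\bar w}\left[\frac{\ell\cdot J}{1-\kappa^2}-\frac{wJ_n}\kappa+J_R\right]=\frac{\sqrt2\,(2\kappa wJ_n-\kappa^2J_R-w^2J_L)}{(1-\kappa^2)\,\bar w},\\
\mathcal B_-&=\frac{\sqrt2}{w}\left[\frac{\ell\cdot J}{1-\kappa^2}-\frac{wJ_n}\kappa+w^2J_L\right]=\frac{\sqrt2\,(2\kappa wJ_n-J_R-\kappa^2w^2J_L)}{(1-\kappa^2)\,w}.
\end{aligned}
$$

Equation (A.1) gives $2xJ_n-J_R-x^2J_L=4M\,j(x)$. This completes the derivation of Eq. (9).

## Appendix C. Interference term at fixed beam energy

Assume $G_EG_M\neq0$. Put $g=\sqrt\tau\,G_M$, $d=4\det j_0>0$, and

$$
\pi_0=G_E\sinh\eta+ig\cosh\eta\;\sigma_2,\qquad\pi_1=G_E\cosh\eta+ig\sinh\eta\;\sigma_2 .
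$$

Then $j_0=-\frac12(\pi_0+g\sigma_1)$, $j_1=\pi_1$ and $j_2=-\frac12(\pi_0-g\sigma_1)$. Using $\sigma_1\pi_k=\pi_k^\dagger\sigma_1$, we find the real matrices

$$
L_1\equiv j_0^{-1}j_1=-\frac2d\big(\pi_0^\dagger\pi_1-g\,\pi_1^\dagger\sigma_1\big),\qquad L_2\equiv j_0^{-1}j_2=\frac1d\big(\pi_0^\dagger\pi_0+g^2-2g\,\pi_0^\dagger\sigma_1\big).
$$

The matrix $L_2$ is symmetric and positive, with determinant one. The traceless symmetric parts of $L_1$ and $L_2$ are linearly independent, because $\pi_0$ and $\pi_1$ are. After a rotation about spin axis 2, we may therefore assume

$$
L_2=\operatorname{diag}(\beta,\beta^{-1}),\quad0<\beta\neq1,\qquad(L_1)_{12}+(L_1)_{21}\neq0 .\tag{C.1}
$$

In particular $[L_1,L_2]\neq0$, as used in Sect. 3.3.

Now let $P$ vanish on a circle with $Y\neq\alpha$. By Sect. 2.3 it is divisible by $\Gamma_y$. Since $P(0,0)=0$ and $\Gamma_y(0,0)\neq0$, hermiticity and Eq. (14) force

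$$
P=\Gamma_y\,(wZ\sigma_2+\bar w\sigma_2Z),\qquad Z=Z^\dagger .
$$

This polynomial must belong to the 20-dimensional space of interference terms. That requirement is a homogeneous linear system for the four components of $Z$, with coefficients affine in $\cosh^2Y$. We show that the part proportional to $\cosh^2Y$ has rank four.

Suppose then that $(1-w\bar w)^2(wZ\sigma_2+\bar w\sigma_2Z)$ is an interference term. It has $G=Z\sigma_2$. The constant amplitude $V_-=(j_0^\dagger)^{-1}Z\sigma_2$ has the same $G$, and hence the same $P$. Comparing the coefficients of $w^2\bar w$ and $w\bar w$ gives

$$
\kappa^2(L_2Z+ZL_2)=-2\hat Z,\qquad L_1^\dagger Z\sigma_2+\sigma_2ZL_1=0 .
$$

The diagonal entries of the first equation are $\kappa^2\beta Z_{11}=-Z_{22}$ and $\kappa^2Z_{22}=-\beta Z_{11}$. Since $\kappa\neq1$, both $Z_{11}$ and $Z_{22}$ vanish. The off-diagonal entry, $\kappa^2(\beta+\beta^{-1})Z_{12}=2Z_{12}^*$, makes $Z_{12}$ real. The second equation then reads $Z_{12}\,[(L_1)_{12}+(L_1)_{21}]=0$, so $Z=0$ by Eq. (C.1).

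Some $4\times4$ minor of the system is thus a polynomial of degree four in $\cosh^2Y$. Away from its zeros and from $Y=\alpha$, vanishing of $P$ on the circle implies $P\equiv0$. The interference harmonics at fixed $y$ therefore have rank 20 for all but at most five values of $y$.
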